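\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\HC{\mathcal H^\rho_\infty}
\def\KK{\mathcal K}
\def\us{{\underline s}}
\def\diam{\operatorname{diam}}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorema}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[A short proof of Karpi\'nska's paradox]
{A short proof of Karpi\'nska's paradox in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bergweiler proved that for certain Zorich maps of $\RR^3$ the complement of
the attracting basin is an uncountable union of disjoint hairs, whose
endpoints form a set of Hausdorff dimension three and whose other points
form a set of dimension one. We give a short, self-contained proof. The
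hairs come from one shadowing lemma, used twice. Each of the two dimension
bounds comes from applying the map once to a cube.
\end{abstract}
\maketitle

\section{Introduction and main result}\label{intro}

Bergweiler~\cite{Ber} showed that a dimension paradox from the iteration of
exponential functions also occurs for the quasiregular maps of $\RR^3$
constructed by Zorich~\cite{Zor}. This note gives a simpler proof of his
theorem. We begin with the planar result, and then define the maps and state
the theorem.

A \emph{hair} is the image of a topological embedding $\gamma$ of
$[0,\infty)$ into a euclidean space with $|\gamma(t)|\to\infty$ as
$t\to\infty$. Its \emph{endpoint} is $\gamma(0)$. We write $\dim$ for
Hausdorff dimension. The three assertions below are due to Devaney and
Krych~\cite{DK}, McMullen~\cite{McM} and Karpi\'nska~\cite{Kar}, in this
order.

\begin{theorema}
For $0<\lambda<1/e$ the Julia set of $\lambda e^z$ is made up of uncountably
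many disjoint hairs. It has dimension~$2$. What remains after the endpoints
are deleted has dimension~$1$.
\end{theorema}

Write points of $\RR^3$ as $x=(x',x_3)$ with $x'\in\RR^2$, and call $x_3$
the \emph{height} of~$x$. Let $h$ be a bilipschitz map of $Q:=[-1,1]^2$ onto
the hemisphere $\{x:|x|=1,\ x_3\geq0\}$ and put
\[
F(x):=e^{x_3}h(x')\quad\text{for } x\in Q\times\RR.
\]
Extend $F$ to $\RR^3$ by the rule that reflecting $x$ in one of the planes
$x_1=2j+1$ or $x_2=2j+1$, where $j\in\ZZ$, reflects $F(x)$ in the plane
$x_3=0$. The result is a \emph{Zorich map}. It has the periods $(4,0,0)$ and
$(0,4,0)$.

Let $|DF(x)|$ and $\ell(DF(x))$ be the maximum and the minimum of $|DF(x)v|$
over unit vectors~$v$. Both are comparable to $e^{x_3}$ almost everywhere.
So there are $\alpha\in(0,1)$ and $m<M$ with
\begin{equation}\label{alpha}
|DF(x)|\leq\alpha\ \text{ a.e.\ for } x_3\leq m,\qquad
\ell(DF(x))\geq\frac1\alpha\ \text{ a.e.\ for } x_3\geq M.
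\end{equation}
Fix any such constants. The following is \cite[Theorem~1]{Ber}.

\begin{theorem}\label{thm}
Let $a\geq e^M-m$ and $f(x):=F(x)-(0,0,a)$. Then $f$ has exactly one fixed
point $\xi$ with $\xi_3\leq m$, and
\[
J:=\{x\in\RR^3: f^k(x)\not\to\xi\}
\]
is a union of uncountably many pairwise disjoint hairs. The set $C$ of their
endpoints satisfies $\dim C=3$ and $\dim(J\setminus C)=1$.
\end{theorem}

Section~\ref{prelim} collects the basic properties of~$f$. We construct the
hairs in section~\ref{hairs}, show that $\dim J=3$ in section~\ref{lower},
and show that $\dim(J\setminus C)=1$ in section~\ref{upper}. No result from
dynamics or from the theory of quasiregular maps is used. The remarks below
say where the ideas come from and what has been simplified.

\begin{remark}
The construction of the hairs in~\cite{Ber} follows Schleicher and
Zimmer~\cite{SZ}. It needs a description of the admissible itineraries and a
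separate convergence proof at the endpoints. We use instead Rempe's
idea~\cite[\S\S3--4]{Rem}, introduced for exponential maps, of comparing
orbits with those of a one-dimensional model that depends on the itinerary.
Our model is close to a variant mentioned in \cite[\S4]{Rem}. We read it off
from the inverse branches of~$f$, so that both directions of the comparison
follow at once from the standard shadowing lemma for expanding maps.

There are other routes to the hairs. Tsantaris~\cite{Tsa} adapted the
construction of Aarts and Oversteegen~\cite{AO} to Zorich maps. For entire
functions one can also appeal to a characterization of arcs from continuum
theory; see \cite[\S2.1]{BR} and the references given there.
\end{remark}

\begin{remark}
The main change is in the proof that $\dim J=3$. In~\cite{Ber} one builds a
nested family of sets, estimates their densities and diameters along orbits,
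and applies a lemma of McMullen~\cite[Proposition~2.2]{McM}. We keep
McMullen's observation that a definite proportion of the image of a box is
filled by boxes. The rest is replaced by an induction on the number of sets
in a finite cover, which needs no nested family, no measure and no
distortion estimate for iterates. Working directly with finite covers is
classical for self-similar Cantor sets, but we do not know of an earlier use
of this induction in the present setting.
\end{remark}

\begin{remark}
The bound for $\dim(J\setminus C)$ rests on Karpi\'nska's idea~\cite{Kar}
that the orbits in question escape through a thin region. Counting the boxes
that meet such a region is also a known technique; see Schleicher's
exposition~\cite{Sch}. We express the count as a single inequality for
Hausdorff content. This avoids the Vitali type covering lemma and the
estimates for inner radii of iterated preimages used in~\cite{Ber}.
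\end{remark}

\section{Preliminaries}\label{prelim}

Let $H_{\geq c}:=\{x\in\RR^3:x_3\geq c\}$, and define $H_{>c}$ and
$H_{\leq c}$ in the same way. As $|\partial F/\partial x_3|=e^{x_3}$,
condition~\eqref{alpha} forces $m<0<M$. Hence $a>0$. We have
\begin{equation}\label{modulus}
|f(x)+(0,0,a)|=e^{x_3},
\end{equation}
so the hypothesis on $a$ gives
\begin{equation}\label{trap}
f(H_{\leq M})\subset H_{\leq m}.
\end{equation}

For $x,y\in Q\times\RR$ we have
\[
|F(x)-F(y)|^2=(e^{x_3}-e^{y_3})^2+e^{x_3+y_3}|h(x')-h(y')|^2,
\]
so $F$ is bilipschitz on bounded subsets of $Q\times\RR$. By a \emph{cube}
we always mean one of the sets $K(p):=p+[-1,1]^3$ with $p\in2\ZZ^3$. The
cubes cover~$\RR^3$. Up to isometries of the domain and the range,
$f|_{K(p)}$ is the map $e^{p_3}F|_{K(0)}$. Thus there is $L\geq1$,
independent of~$p$, such that
\begin{equation}\label{bilip}
L^{-1}e^{p_3}|x-y|\leq|f(x)-f(y)|\leq Le^{p_3}|x-y|
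\quad\text{for } x,y\in K(p).
\end{equation}

A \emph{contraction} of a set will mean an $\alpha$-Lipschitz map of that
set into itself. Recall that a locally Lipschitz map on a half-space is
$\alpha$-Lipschitz if its derivative has norm at most $\alpha$ almost
everywhere. By \eqref{alpha} and~\eqref{trap}, $f$ is therefore a
contraction of $H_{\leq m}$. So it has a unique fixed point $\xi$ there, and
by~\eqref{trap} this point attracts all of $H_{\leq M}$. It follows that
\[
J=\{x\in\RR^3: f^k(x)\in H_{\geq M}\text{ for all }k\geq0\}.
\]
Thus $J$ is closed. The definition of $J$ also shows that $f^{-1}(J)=J$.

The set $f^{-1}(H_{>-a})$ is the disjoint union of the open beams
\[
T(s):=\bigl(s+(-1,1)^2\bigr)\times\RR,\qquad
s\in S:=\{(2i,2j): i,j\in\ZZ,\ i+j\text{ even}\},
\]
and each map $f:T(s)\to H_{>-a}$ is a locally bilipschitz homeomorphism. Let
$\Lambda^s$ be its inverse, restricted to $H_{\geq M}$. By~\eqref{trap} the
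values of $\Lambda^s$ lie in $H_{>M}$, so $|D\Lambda^s|\leq\alpha$ almost
everywhere by~\eqref{alpha}. Hence $\Lambda^s$ is a contraction of
$H_{\geq M}$.

Finally, for $\rho>0$ the \emph{Hausdorff content} $\HC(A)$ is the infimum
of $\sum_j(\diam A_j)^\rho$ over all countable covers $(A_j)$ of~$A$, with
no restriction on the diameters. It is countably subadditive, and a
$c$-Lipschitz map increases it by at most the factor~$c^\rho$. If $A$ is
compact, finite covers give the same infimum. We have
$\dim A=\inf\{\rho>0:\HC(A)=0\}$. These facts follow directly from the
definitions; see \cite[Chapter~4]{Mat}.

\section{Construction of the hairs}\label{hairs}

We use the shadowing lemma in the following form.

\begin{lemma}\label{shadow}
Let $\phi_0,\phi_1,\dots$ be contractions of a closed subset $Y$ of a
euclidean space. Let $(u_k)_{k\geq0}$ be a sequence in $Y$ with
$|u_k-\phi_k(u_{k+1})|\leq c$ for all~$k$. Then there is exactly one
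sequence $(v_k)$ in $Y$ such that $v_k=\phi_k(v_{k+1})$ for all $k$ and
$\sup_k|v_k-u_k|<\infty$. It satisfies
\begin{equation}\label{rate}
|v_k-(\phi_k\circ\dots\circ\phi_{n-1})(u_n)|
\leq\frac{c\,\alpha^{n-k}}{1-\alpha}\quad\text{for } n\geq k,
\end{equation}
where the composition is the identity if $n=k$.
\end{lemma}

\begin{proof}
The points $v_{k,n}:=(\phi_k\circ\dots\circ\phi_{n-1})(u_n)$ satisfy
$|v_{k,n+1}-v_{k,n}|\leq c\,\alpha^{n-k}$. So the limits
$v_k:=\lim_{n\to\infty}v_{k,n}$ exist and have the stated properties. If
$(w_k)$ is a second such sequence, then
$|v_k-w_k|\leq\alpha^{n-k}|v_n-w_n|\to0$ as $n\to\infty$.
\end{proof}

Each $x\in J$ has an \emph{itinerary}, the sequence $\us=(s_k)_{k\geq0}$ in
$S$ defined by $f^k(x)\in T(s_k)$. Now fix an arbitrary sequence $\us$
in~$S$, and let $J_\us$ be the set of points of $J$ with this itinerary. The
orbits of the points of $J_\us$ are precisely the sequences $(v_k)$ in
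$H_{\geq M}$ with $v_k=\Lambda^{s_k}(v_{k+1})$ for all~$k$.

For $t\geq M$ let $\lambda_k(t)$ be the height of
$\Lambda^{s_k}(s_{k+1},t)$. Then $\lambda_k$ is a contraction of
$[M,\infty)$, and by~\eqref{modulus}
\begin{equation}\label{model}
\lambda_k(t)=\log\sqrt{|s_{k+1}|^2+(t+a)^2}.
\end{equation}
Call a sequence $(t_k)_{k\geq0}$ in $[M,\infty)$ a \emph{model orbit} if
$t_k=\lambda_k(t_{k+1})$ for all~$k$. By~\eqref{model}, each $\lambda_k$ is
an increasing homeomorphism onto a closed half-line. So the initial terms of
the model orbits form the set
\[
I_\us:=\bigcap_{k\geq0}(\lambda_0\circ\dots\circ\lambda_k)([M,\infty)),
\]
which is either empty or a closed half-line. Moreover, each $t\in I_\us$
starts exactly one model orbit. We denote it by $(t_k)$ and note that $t_k$
depends continuously on~$t$. Since the $\lambda_k$ are increasing
contractions,
\begin{equation}\label{diverge}
t_k-\tau_k\geq\alpha^{-k}(t-\tau)\to\infty
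\quad\text{for }\tau,t\in I_\us\text{ with }\tau<t.
\end{equation}

\begin{proposition}\label{param}
There is a homeomorphism $g_\us:I_\us\to J_\us$ such that
\begin{equation}\label{close}
|f^k(g_\us(t))-(s_k,t_k)|\leq\frac{2}{1-\alpha}
\quad\text{for } t\in I_\us\text{ and }k\geq0.
\end{equation}
\end{proposition}

\begin{proof}
Let $t\in I_\us$ and $u_k:=(s_k,t_k)$. The point $\Lambda^{s_k}(u_{k+1})$
lies in $T(s_k)$ and has height $t_k$, so its distance from $u_k$ is at
most~$2$. Lemma~\ref{shadow} with $\phi_k=\Lambda^{s_k}$ yields a point
$g_\us(t):=v_0\in J_\us$ satisfying~\eqref{close}. By~\eqref{rate} the map
$g_\us$ is a uniform limit of continuous maps. It is injective by
\eqref{diverge} and~\eqref{close}, and proper by~\eqref{close} with $k=0$.
Hence it is a homeomorphism onto its image.

Conversely, let $x\in J_\us$, and let $u_k$ now be the height of $f^k(x)$.
The distance between $f^{k+1}(x)$ and $(s_{k+1},u_{k+1})$ is at most~$2$.
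Applying $\Lambda^{s_k}$ to both points and comparing heights, we get
$|u_k-\lambda_k(u_{k+1})|\leq2$. Lemma~\ref{shadow} with $\phi_k=\lambda_k$
yields a model orbit $(t_k)$ at bounded distance from $(u_k)$. The orbit of
$x$ then stays at bounded distance from the points $(s_k,t_k)$, so
$x=g_\us(t_0)$ by the uniqueness in Lemma~\ref{shadow}.
\end{proof}

Thus every nonempty $J_\us$ is a hair, with endpoint $g_\us(\min I_\us)$,
and $J$ is the disjoint union of these hairs. They are the components
of~$J$, because the itinerary is constant on connected subsets of~$J$. If
$\us$ is bounded, then Lemma~\ref{shadow} applies with $\phi_k=\lambda_k$
and $u_k=M$, so $I_\us\neq\emptyset$. Hence there are uncountably many
hairs.

\section{The Hausdorff dimension of the hairs}\label{lower}

Fix $\rho\in(0,3)$. Let $\KK$ be the family of cubes $K(p)$ with
$p\in4\ZZ^3$ and $p_3\geq b$. For large $b$ it has the following properties.
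\begin{enumerate}
\item[(a)] Every cube of $\KK$ meets $J$.
\item[(b)] If $K(p)\in\KK$ and $R=e^{p_3}$, then $f(K(p))$ contains at least
$R^3/16$ cubes of~$\KK$.
\item[(c)] A set of diameter $D$ that meets more than one cube of $\KK$
meets at most $D^3$ of them.
\end{enumerate}
For (a), note that a hair in $T(0)$ attains every sufficiently large height,
and that $J=f^{-1}(J)$ is invariant under translation by the periods of~$f$.
For (b), note that for large $R$ the half-shell
\[
f(K(p))=\{y\in H_{\geq-a}: R/e\leq|y+(0,0,a)|\leq eR\}
\]
contains the ball of radius $R$ about $(0,0,\frac32R)$. This ball lies in
$H_{\geq b}$, since $R/2\geq e^b/2\geq b$. The number of cubes of $\KK$
inside it is therefore asymptotic to $\frac43\pi R^3/4^3$, and
$\frac43\pi/4^3>\frac1{16}$. In (c) we must have $D\geq2$, and each
coordinate of the centres of the cubes in question takes at most
$1+(D+2)/4\leq D$ values.

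Fix $b$ so large that (a) and (b) hold and $e^{(3-\rho)b}>32L^\rho$.

\begin{lemma}\label{cover}
If $K\in\KK$ and the sets $A_1,\dots,A_N$ cover $J\cap K$, then
\[
\sum_{j=1}^N(\diam A_j)^\rho\geq\eta:=\frac1{32L^3}.
\]
\end{lemma}

\begin{proof}
Suppose not. Among all counterexamples, for all cubes of~$\KK$, choose one
with $N$ minimal. Write $K=K(p)$, $R:=e^{p_3}$ and $B_j:=f(A_j\cap K)$.
Since $f^{-1}(J)=J$, the sets $B_j$ cover $J\cap f(K)$. Each $A_j$ has
diameter less than~$1$, so $(\diam A_j)^3\leq(\diam A_j)^\rho$. Hence
\eqref{bilip} gives
\begin{equation}\label{sums}
\sum_{j}(\diam B_j)^\rho\leq(LR)^\rho\eta
\quad\text{and}\quad
\sum_{j}(\diam B_j)^3\leq(LR)^3\eta=\frac{R^3}{32}.
\end{equation}

Whenever some $B_j$ meets more than one cube of~$\KK$, discard all the cubes
of $\KK$ that it meets. By (c) and~\eqref{sums}, at most $R^3/32$ cubes are
discarded. By (b) there remain cubes $K_1,\dots,K_n\in\KK$ inside $f(K)$,
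with $n\geq R^3/32>1$, and no $B_j$ meets two of them.

For each $i$, the sets $B_j$ that meet $K_i$ form a cover of $J\cap K_i$.
These $n$ covers are nonempty by~(a), and no two of them share a member. So
each has fewer than $N$ members, and by minimality none is a counterexample.
Adding the $n$ resulting inequalities and using~\eqref{sums}, we obtain
\[
\frac{R^3}{32}\,\eta\leq n\eta\leq\sum_j(\diam B_j)^\rho\leq(LR)^\rho\eta.
\]
Thus $e^{(3-\rho)b}\leq R^{3-\rho}\leq32L^\rho$, contrary to the choice
of~$b$.
\end{proof}

As $J\cap K$ is compact, the lemma shows that $\HC(J\cap K)\geq\eta>0$ for
$K\in\KK$. Since $\rho<3$ was arbitrary, $\dim J=3$.

\section{The Hausdorff dimension of the hairs without endpoints}
\label{upper}

Fix $\varepsilon\in(0,1)$ and put $\rho:=1+3\varepsilon$. For a new constant
$b\geq1$, to be chosen below, let
\[
\Omega:=\{x\in H_{\geq b}: |f(x)'|\leq e^{\varepsilon x_3}\}
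\quad\text{and}\quad
X:=\{x: f^k(x)\in\Omega\text{ for all }k\geq0\}.
\]
Here, as before, the prime denotes the first two coordinates of a point.

\begin{lemma}\label{thin}
If $x\in J\setminus C$, then $f^k(x)\in X$ for some $k$.
\end{lemma}

\begin{proof}
Write $x=g_\us(t)$ with $t>\tau:=\min I_\us$. By~\eqref{diverge} we have
$t_k-\tau_k\to\infty$, and so $t_k\to\infty$. A fraction between $0$ and $1$
increases when the same positive number is added to its numerator and
denominator. Hence \eqref{model} gives
\[
\frac{\tau_{k+1}}{t_{k+1}}\leq\frac{\tau_{k+1}+a}{t_{k+1}+a}
\leq\sqrt{\frac{|s_{k+1}|^2+(\tau_{k+1}+a)^2}{|s_{k+1}|^2+(t_{k+1}+a)^2}}
=e^{\tau_k-t_k}\to0.
\]
Thus $\tau_k=o(t_k)$. Using \eqref{model} once more, we find that
\[
|f^{k+1}(x)'|\leq|s_{k+1}|+2\leq e^{\tau_k}+2=e^{o(t_k)}.
\]
On the other hand, $f^k(x)$ has height $t_k+O(1)$ by~\eqref{close}. So
$f^k(x)\in\Omega$ for all large~$k$.
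\end{proof}

\begin{lemma}\label{null}
If $b$ is large, then $\HC(X)=0$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the supremum of $\HC(X\cap K)$ over all cubes~$K$. It is
finite, as all cubes have the same diameter. Suppose that $K=K(p)$
meets~$X$, so that $R:=e^{p_3}\geq e^{b-1}\geq1$. The set $f(X\cap K)$ is
contained in~$X$. By \eqref{modulus} and the definition of $\Omega$, it is
also contained in the cylinder
\[
\{y: |y'|\leq(eR)^\varepsilon,\ 0\leq y_3\leq eR\}.
\]
This cylinder meets at most $cR^{1+2\varepsilon}$ cubes, where $c$ is an
absolute constant. By~\eqref{bilip},
\[
\HC(X\cap K)\leq\Bigl(\frac LR\Bigr)^{\rho}\HC(f(X\cap K))
\leq\Bigl(\frac LR\Bigr)^{\rho}cR^{1+2\varepsilon}\sigma
=cL^\rho R^{-\varepsilon}\sigma.
\]
Choose $b$ with $cL^\rho e^{-\varepsilon(b-1)}\leq\frac12$. Taking the
supremum over $K$ gives $\sigma\leq\frac12\sigma$. So $\sigma=0$, and hence
$\HC(X)=0$.
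\end{proof}

Since $f$ is bilipschitz on each of the countably many cubes, $\HC(A)=0$
implies $\HC(f^{-1}(A))=0$. By Lemma~\ref{thin} we have
$J\setminus C\subset\bigcup_{k\geq0}f^{-k}(X)$, so Lemma~\ref{null} yields
$\dim(J\setminus C)\leq1+3\varepsilon$. Now $\varepsilon$ was arbitrary and
$J\setminus C$ contains an arc. Therefore $\dim(J\setminus C)=1$. Together
with $\dim J=3$ this gives $\dim C=3$, and Theorem~\ref{thm} is proved.

\end{document}
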